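\documentclass{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\newtheorem{question}[thm]{Question}

\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\gr}{gr}
\newcommand{\R}{\mathbb{R}}
\newcommand{\F}{\mathbb{F}_2}
\newcommand{\D}{\mathbb{D}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\E}{\mathscr{E}}
\newcommand{\Eb}{\overline{\mathscr{E}}{}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\BM}{\mathrm{BM}}

\title{Arc-symmetric sets and their real geometric extensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

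\begin{abstract}
Hone's real geometric extension is a self-dual complex of sheaves on the real points of a variety, defined as a common summand of all resolutions. We characterise it without reference to resolutions, construct it on every semialgebraic arc-symmetric set, and prove its invariance under arc-symmetric homeomorphisms. It is a summand of the pushforward along a proper arc-symmetric map from a manifold exactly when the fundamental class lifts. An associated graded of its cohomology is functorial and has a canonical Poincar\'e duality. Examples show that the complex itself is not functorial, that it fails to be Zariski-local from dimension three on, and that it has no \'etale-local substitute.
\end{abstract}

\maketitle

\section{Introduction}

If a complete real variety $Y$ has a smooth real point, then $Y(\R)$ has a mod two fundamental class, but singularities may prevent this class from inducing Poincar\'e duality. Intersection cohomology repairs the same defect for complex varieties, and Goresky--MacPherson \cite[Problem 7]{GM} asked for a real counterpart. Hone \cite[Theorems 1.1 and 1.2]{Hone} obtained one from resolutions $f:X\to Y$. He showed that the summands of $f_*\one_{X(\R)}$ with support of full dimension add up to a self-dual complex $\E(Y_\R)$, the real geometric extension, whose isomorphism class does not depend on $f$.

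The cohomology groups of $\E(Y_\R)$ are defined only up to a noncanonical isomorphism, and their duality depends on a choice. Hone asks whether $\E(Y_\R)$ has an intrinsic characterisation, whether it is Zariski-local, and whether it can differ from his motivic variant $\E_{num}(Y_\R)$ \cite[Questions 5.1 and 5.3]{Hone}. We strengthen both of his theorems and answer these questions.

Our setting is that of \emph{arc-symmetric} sets: locally closed, globally subanalytic sets $Y\subset\R^n$ such that an analytic arc lying in $Y$ for $t\leq0$ still lies in $Y$ for small $t>0$. Real points of varieties, their connected components and their open semialgebraic subsets are examples. A continuous map is arc-symmetric if its graph is. All coefficients are $\F$, and a $d$-dimensional $Y$ is \emph{$\F$-smooth} if $\omega_Y\cong\one_Y[d]$. Our first result removes the choices from \cite[Theorem 1.1]{Hone} without changing the Betti numbers.

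\begin{thm}\label{Thm:groups}
To each compact semialgebraic arc-symmetric set $Y$ of dimension $d$ one can attach a finite-dimensional graded $H^*(Y)$-module $\Eb^*(Y)$, concentrated in degrees $0,\dots,d$ and functorial for arc-symmetric homeomorphisms, with the following properties:
\begin{itemize}
\item There is a natural, symmetric, perfect pairing
\[\langle\ ,\ \rangle:\Eb^i(Y)\times\Eb^{d-i}(Y)\to\F.\]
\item There is a natural map $\bar\gamma:H^*(Y)\to\Eb^*(Y)$ with $\langle\bar\gamma x,\bar\gamma y\rangle=(x\cup y)[Y]$. It is an isomorphism if $Y$ is $\F$-smooth.
\item If $Y$ is the set of real points of a variety with a smooth real point, then $\Eb^i(Y)$ is an associated graded of Hone's $i$th group, and so has the same dimension. For any small resolution $X$ of this variety there is a canonical isometry $\Eb^*(Y)\cong H^*(X(\R))$.
\end{itemize}
\end{thm}

Behind this is an intrinsic description of the complex. Call an open set $U\subset Y$ \emph{admissible} if it is a topological $d$-manifold and $Y\setminus U$ is arc-symmetric of dimension less than $d$. Let $Z\subset Y\times\R^n$ be closed and arc-symmetric, and suppose that $Z_U=Z\cap(U\times\R^n)$ has dimension at most $k$. It has a class
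\[[Z_U]\in H_k^{\BM}(Z_U)=H^{d+n-k}_{Z_U}(U\times\R^n).\]
We say that a complex $K$ with $K|_U\cong\one_U$ \emph{has cycle classes} if, for all such $n$, $k$ and $Z$, this class extends to $\HH_Z^{d+n-k}(Y\times\R^n,K\boxtimes\one)$.

\begin{thm}\label{Thm:sheaf}
Let $Y$ be a semialgebraic arc-symmetric set of dimension $d$. Up to isomorphism there is a unique constructible complex $\E(Y)$ such that:
\begin{enumerate}
\item it extends $\one_U$ for some admissible $U$, and has cycle classes;
\item $\D\E(Y)\cong\E(Y)[d]$;
\item it has no nonzero summand with support of dimension less than $d$.
\end{enumerate}
It is a summand of every complex satisfying \textup{(1)} and \textup{(2)}. It is invariant under arc-symmetric homeomorphisms, and $\E(Y\times Y')\cong\E(Y)\boxtimes\E(Y')$. On the real points of a variety with a smooth real point it is Hone's real geometric extension.
\end{thm}

Hone shows that his complex occurs in every resolution. The exact range of this property is given by a homological condition, with no assumption on dimensions or on the generic fibre.

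\begin{thm}\label{Thm:summand}
Let $g:M\to Y$ be a proper arc-symmetric map between semialgebraic arc-symmetric sets of dimensions $m$ and $d$. Then $\E(Y)$ is a direct summand of $g_*\E(M)$ if and only if $[Y]$ lies in the image of
\[\HH^{m-d}\E(M)\to H_d^{\BM}(M)\xrightarrow{g_*}H_d^{\BM}(Y).\]
In particular, for $\F$-smooth $M$, the complex $\E(Y)$ is a direct summand of $g_*\one_M$ if and only if $[Y]\in g_*H_d^{\BM}(M)$.
\end{thm}

Taking cohomology and stalks extends the bounds of \cite[Corollary 1.3]{Hone}.

\begin{cor}
If $M$ is $\F$-smooth and $[Y]\in g_*H_d^{\BM}(M)$, then for all $i$ and $y\in Y$,
\[\dim\HH^i\E(Y)\leq\dim H^i(M),\qquad \dim H^i(i_y^*\E(Y))\leq\dim H^i(g^{-1}(y)).\]
\end{cor}

One would like the complex itself to be local and functorial. Our last theorem shows that it is neither, and that no other choice of summand is \'etale-local. Here varieties are irreducible and have a smooth real point.

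\begin{thm}\label{Thm:limits}\leavevmode
\begin{enumerate}
\item In dimension $d\leq2$, the formation of $\E$ commutes with \'etale pullback and with restriction to $d$-dimensional open semialgebraic subsets. In every dimension $d\geq3$ it fails to be Zariski-local.
\item For $d\geq4$ one cannot assign to each $d$-dimensional variety $Y$ a complex on $Y(\R)$, generically isomorphic to $\one$, which is a summand of $f_*\one_{X(\R)}$ for every resolution and is compatible with \'etale pullback.
\item There is a complete toric surface $S$ with an involution, every lift of which to $\E(S_\R)$ has order four, already on $\HH^1\E(S_\R)$.
\item In every dimension $d\geq2$ there is a variety with $\E(Y_\R)\not\cong\E_{num}(Y_\R)$.
\end{enumerate}
\end{thm}

\subsection{Comparison with IC}
The complex $\mathbf{IC}$ is determined by self-duality and a bound on its stalks. Barthel--Brasselet--Fieseler--Gabber--Kaup \cite{BBFGK} proved that complex algebraic cycles lift to rational intersection homology; see also Weber \cite{Weber}. Theorem \ref{Thm:sheaf} uses a lifting property of this kind in place of the bound on stalks. Condition (3) is global. This is unavoidable: by Theorem \ref{Thm:limits}(1), no list of conditions inherited by open subsets characterises $\E$.

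\subsection{Comparison to earlier work}
McCrory--Parusi\'nski \cite{MP1,MP2} defined real intersection homology groups which are invariant under semialgebraic arc-symmetric homeomorphisms, but whose pairing can be degenerate. The theory of van Hamel \cite{vH} is self-dual but ungraded.

The extraction of a summand by the Krull--Schmidt theorem, and the comparison of pushforwards by cycles on fibre products, are due to McNamara \cite{McN} and Hone--Williamson \cite{HW}. Our examples use intersection forms as in \cite{JMW}, and the failure of semisimplicity of modular monodromy, which is also noted in \cite{HW}.

Arc-symmetric sets were introduced by Kurdyka \cite{Kur}; see \cite{AACV} for the locally closed setting. The lemmas of \S\ref{Sec:AS} are versions of known results, and we prove them in the form we need.

\subsection{Summary of proof}
Hone compares two resolutions by dominating them with a third. We use instead the following two facts.
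\begin{enumerate}
\item The difference of two nested closed arc-symmetric sets is a mod two cycle.
\item Every mod two homology class of a Nash manifold is the image of the fundamental class of a Nash manifold.
\end{enumerate}
The first gives $\E(Y)$ cycle classes, and these produce all the comparison morphisms. The second turns the homological condition of Theorem \ref{Thm:summand} into a cycle.

For Theorem \ref{Thm:groups}, we note that $\Aut\E(Y)=1+J$ for a nilpotent ideal $J$. Duality exchanges the filtrations of cohomology by images and by kernels of powers of $J$. Their joint associated graded is therefore self-dual, and all choices act trivially on it. This imitates the monodromy filtration of a single nilpotent operator \cite[\S1.6]{Del}.

\subsection{Structure of this paper}
Section \ref{Sec:background} contains the background. Theorems \ref{Thm:groups}--\ref{Thm:summand} are proved in Section \ref{Sec:construction}. Section \ref{Sec:examples} describes what $\E$ remembers about a resolution and proves Theorem \ref{Thm:limits}. Section \ref{Sec:questions} lists open problems.

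\section{Sheaf theory on arc-symmetric sets}\label{Sec:background}

We write \emph{definable} for globally subanalytic. Semialgebraic sets and compact subanalytic sets are definable.

\subsection{Sheaves and their summands}
A \emph{sheaf} on a locally closed definable set $Y$ is an object of the bounded derived category of $\F$-sheaves which is constructible for a finite definable stratification. All functors are derived, and we use the formalism of \cite{KS}. This category is idempotent complete with finite morphism spaces, hence Krull--Schmidt. The constant sheaf has no nontrivial automorphism, so an isomorphism $K|_U\cong\one_U$ is unique when it exists.

Let $d=\dim Y$. A property holds \emph{generically} if it holds outside a closed definable subset of dimension less than $d$. A sheaf is \emph{thin} if it is generically zero, and \emph{reduced} if it has no nonzero thin summand. Every sheaf is the sum of a thin sheaf and a reduced one, its \emph{reduced part}, which is unique up to isomorphism. Verdier duality preserves both notions.

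\begin{lem}\label{Lem:fitting}
Let $K$ be reduced. An endomorphism of $K$ which is generically an isomorphism is an automorphism. The generically zero endomorphisms form a nilpotent ideal. If $d>0$, the maps $H^k(i_y^!K)\to H^k(i_y^*K)$ vanish for all $y\in Y$.
\end{lem}

\begin{proof}
Since $\End K$ is finite, each $\phi\in\End K$ has an idempotent power $e$. If $\phi$ is generically invertible, then $1-e$ cuts out a thin summand, so $e=1$. If $\phi$ is generically zero, then likewise $e=0$, and a nil ideal in a finite ring is nilpotent.

If the last map were nonzero, a vector in its source and a functional on its target would give morphisms $i_{y*}\one[-k]\to K\to i_{y*}\one[-k]$ composing to the identity.
\end{proof}

For proper definable maps $f:X\to Y$ and $f':X'\to Y$ from $d$-manifolds, base change gives the convolution isomorphism
\begin{equation}\label{Eq:conv}
\hom(f_*\one_X,f'_*\one_{X'})\cong H_d^{\BM}(X\times_YX').
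\end{equation}
It commutes with restriction to open subsets of $Y$ \cite[\S2]{HW}.

\subsection{Topological properties of arc-symmetric sets}\label{Sec:AS}
Products, finite intersections and definable open subsets of arc-symmetric sets are arc-symmetric, as are finite unions of closed arc-symmetric subsets. The inverse of an arc-symmetric homeomorphism is arc-symmetric.

\begin{lem}\label{Lem:arcs}
A continuous definable map $g:Y\to Y'$ of arc-symmetric sets is arc-symmetric if and only if, for each analytic arc germ $\alpha$ in $Y$, there is an odd $m$ such that $g(\alpha(t^m))$ is analytic. Hence arc-symmetry is preserved by composition, by preimages and by fibre products.
\end{lem}

\begin{proof}
By Puiseux's theorem, $g(\alpha(t^m))=\beta(t)$ for small $t\geq0$, for some $m$ and some analytic $\beta$. Take $m$ minimal. If the graph is arc-symmetric, the equality persists for small $t<0$. For even $m$ this would make $\beta$ a function of $t^2$, contradicting minimality.

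Conversely, assume the condition, and let an analytic arc $(\alpha,\beta)$ lie in the graph for $t\leq0$. Then the germ of $\alpha$ lies in $Y$. The analytic germs $g(\alpha(t^m))$ and $\beta(t^m)$ agree for $t\leq0$, so they are equal. As $m$ is odd, $\beta=g\alpha$ near $0$.

The criterion gives the claims on composites and preimages, and a fibre product is a preimage of the diagonal.
\end{proof}

This framework includes abstract real varieties. Take a finite affine cover, with closed embeddings $Y_j(\R)\subset\R^{n_j}\subset S^{n_j}$, and extend each to $Y(\R)$ by sending the complement of the chart to infinity. The extensions are continuous and semialgebraic. Along an analytic arc they are meromorphic and bounded, hence analytic. They embed $Y(\R)$ in $\prod S^{n_j}$, and over each chart the image is the graph of an arc-symmetric map. So $Y(\R)$ is an arc-symmetric set, and in the same way morphisms give arc-symmetric maps.

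For the next lemma in the semialgebraic case, compare \cite[\S2]{MP1}.

\begin{lem}\label{Lem:cycle}
Let $P$ be arc-symmetric, and let $B\subset P$ be closed and arc-symmetric with $\dim(P\setminus B)\leq k$. Then the $k$-dimensional part of $P\setminus B$ is a mod two Borel--Moore cycle in $P$.
\end{lem}

Taking $B=\emptyset$ defines $[P]\in H_k^{\BM}(P)$ when $\dim P\leq k$. In general the lemma says that $[P\setminus B]$ extends to $H_k^{\BM}(P)$, whatever the dimension of $B$.

\begin{proof}
Let $C$ be the closure of $P\setminus B$ in $P$, so that $\dim(C\cap B)<k$. Choose a definable Whitney stratification of $C$ compatible with $B$. Let $x$ lie on a stratum of dimension $k-1$, and let $N$ be the affine normal space to this stratum at $x$. The local $k$-dimensional sheets at $x$ correspond to the half-branches of the curve $C\cap N$, and these lie in $P\setminus B$. We must show that their number is even.

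By Puiseux's theorem, each half-branch $b$ lies on a unique irreducible analytic curve germ, which has exactly one other half-branch $b'$. We have $b'\subset P\cap N$ by arc-symmetry. If $b'\subset B$, then $x\in B$ and so $b\subset B$, which is false. Thus $b'$ is disjoint from $B$ near $x$, and is a half-branch of $C\cap N$. The involution $b\mapsto b'$ has no fixed point.
\end{proof}

\begin{defi}
A \emph{resolution} of a $d$-dimensional arc-symmetric set $Y$ is a proper arc-symmetric map $f:X\to Y$, with $X$ a topological $d$-manifold, which is a homeomorphism over an admissible open set $U$ with $f^{-1}(U)$ dense in $X$.
\end{defi}

A resolution of a variety with a smooth real point gives one in this sense. The following argument is that of \cite[Th\'eor\`eme 2.6]{Kur}.

\begin{lem}\label{Lem:resolution}
Every semialgebraic arc-symmetric set $Y$ has a resolution by a Nash manifold.
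\end{lem}

\begin{proof}
Let $Y$ be closed in the open semialgebraic set $\Omega\subset\R^n$, and let $Z$ be its Zariski closure. Hironaka's theorem gives a proper regular map $\pi:\widetilde Z\to Z$ from a nonsingular algebraic set of pure dimension $d$. It is an isomorphism outside an algebraic set $\Sigma_0$, where $\Sigma_0$ and $\pi^{-1}(\Sigma_0)$ have dimension less than $d$.

The set $A=\pi^{-1}(Y)$ is closed and arc-symmetric in the manifold $\pi^{-1}(\Omega)$. Let $X$ be its interior. In an analytic coordinate ball, a segment starting in $X$ cannot leave $A$. So $X$ is a union of components of $\pi^{-1}(\Omega)$, and $\pi:X\to Y$ is proper. Moreover $\dim(A\setminus X)<d$. Take for $U$ the complement in $Y$ of $\Sigma_0$ and of the Zariski closure of $\pi(A\setminus X)$.
\end{proof}

For compact manifolds, the next lemma is close to a result of Kucharz \cite{Kuch}.

\begin{lem}\label{Lem:thom}
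Let $X$ be a Nash manifold. Every class in $H_k^{\BM}(X)$ equals $w_*[W]$ for a proper Nash map $w:W\to X$ from a Nash manifold of dimension $k$.
\end{lem}

\begin{proof}
We may assume $X$ connected. Suppose first that it is compact. By Thom \cite{Thom}, every mod two homology class of a finite complex is the image of the fundamental class of a closed smooth manifold $W$. Give $W$ a Nash structure. Approximating the map by a polynomial map, and composing with a Nash tubular retraction, gives a homotopic Nash map \cite[Chapters 8 and 14]{BCR}.

A noncompact $X$ is Nash diffeomorphic to the interior of a compact Nash manifold with boundary \cite[Chapter VI]{Shiota}, and so to one open half of its Nash double $D$. The restriction $H_k(D)\to H_k^{\BM}(X)$ is onto, because a relative mod two cycle and its mirror image add up to a cycle. Represent a lift of the class in $D$, and restrict the representing map over $X$.
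\end{proof}

\section{Construction and characterisation of the extension}\label{Sec:construction}

In this section $Y$ is a semialgebraic arc-symmetric set of dimension $d$.

\subsection{Cycle classes}
Let $K$ extend $\one_U$, and let $p:Z\to Y$ be a proper arc-symmetric map with $\dim Z\leq k$. Its graph identifies $Z$ with a closed arc-symmetric subset of some $Y\times\R^n$. The $!$-pullback of $K$ to $Y\times\R^n$ is $(K\boxtimes\one)[n]$, so
\[\HH_Z^{d+n-k}(Y\times\R^n,K\boxtimes\one)=\hom(\one_Z[k],p^!K[d])=\hom(p_*\one_Z[k],K[d]).\]
If $K$ has cycle classes, we therefore obtain a morphism
\begin{equation}\label{Eq:trace}
t_p:p_*\one_Z[k]\to K[d]
\end{equation}
whose restriction to $U$ is the morphism to $\omega_U=\one_U[d]$ adjoint to $[p^{-1}(U)]$. Over $U$, its composite with the unit $\one\to p_*\one$ is the class $p_*[p^{-1}(U)]$. If $Z$ is a $k$-manifold, then $t_p|_U$ is the Verdier dual of this unit.

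Fix a resolution $f:X\to Y$, a homeomorphism over $U$, and let $\E$ be the reduced part of $f_*\one_X$.

\begin{prop}\label{Prop:existence}
The sheaf $\E$ satisfies conditions \textup{(1)--(3)} of Theorem \ref{Thm:sheaf}.
\end{prop}

\begin{proof}
Condition (3) holds by definition, and (2) follows by taking reduced parts in $\D f_*\one_X\cong f_*\one_X[d]$. A thin summand of $\one_U$ is zero, so $\E|_U=\one_U$.

Let $Z\subset Y\times\R^n$ be closed and arc-symmetric with $\dim Z_U\leq k$, and let $P$ be its preimage in the manifold $X\times\R^n$. Base change and Poincar\'e duality give
\[\HH_Z^{d+n-k}(Y\times\R^n,f_*\one_X\boxtimes\one)=H_P^{d+n-k}(X\times\R^n)=H_k^{\BM}(P),\]
compatibly with restriction over $U$. Let $B\subset P$ be the preimage of $Y\setminus U$. By Lemma \ref{Lem:arcs} both $P$ and $B$ are arc-symmetric, and $P\setminus B\cong Z_U$. Lemma \ref{Lem:cycle} extends $[Z_U]$ to $H_k^{\BM}(P)$. Now project from $f_*\one_X$ to $\E$.
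\end{proof}

\begin{proof}[Proof of Theorem \ref{Thm:sheaf}]
Let $K$ satisfy (1) and (2), possibly for another admissible set. Apply \eqref{Eq:trace} to $f$. As $f$ is generically a homeomorphism, the composite
\[\E\to f_*\one_X\xrightarrow{t_f[-d]}K\]
is generically an isomorphism. Dualising and using (2) gives a generic isomorphism $K\to\E$. By Lemma \ref{Lem:fitting} the composite $\E\to K\to\E$ is invertible. So $\E$ is a summand of $K$, and the complement is thin. If $K$ satisfies (3), then $K\cong\E$.

This proves existence and uniqueness. For a variety, Hone's sheaf is by definition the reduced part of the pushforward along an algebraic resolution, so it is $\E(Y)$. Let $h:Y\to Y'$ be an arc-symmetric homeomorphism. By Lemma \ref{Lem:arcs}, $h$ matches admissible sets and $h\times\mathrm{id}$ matches closed arc-symmetric subsets. Thus $h_*\E(Y)$ satisfies (1)--(3).

For products, put $\E=\E(Y)$ and $\E'=\E(Y')$. A product of resolutions is a resolution, and $\E\boxtimes\E'$ is a summand of its pushforward with thin complement. It remains to show that $\E\boxtimes\E'$ is reduced.

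Choose a generic open set $V\subset U$ which is a disjoint union of open cells. Let $A=\bigoplus_i\hom(\E,\E[i])$, and let $I$ be the kernel of the restriction $A\to H^*(V)=H^0(V)$. Homogeneous elements of $I$ are nilpotent, in degree zero by Lemma \ref{Lem:fitting} and in other degrees because $A$ is finite-dimensional. By Wedderburn's theorem a finite-dimensional algebra spanned by nilpotent elements is nilpotent, so $I$ is nilpotent.

Define $V',A',I'$ likewise. By the K\"unneth formula, the graded endomorphism algebra of $\E\boxtimes\E'$ is $A\otimes A'$. The kernel of restriction to $V\times V'$ is the nilpotent ideal $I\otimes A'+A\otimes I'$. The idempotent of a thin summand lies in this ideal, so it is zero.
\end{proof}

\begin{prop}\label{Prop:gamma}
A morphism from $\one_Y$ to $f_*\one_X$ or to $\E$ which is generically zero is zero. There are unique generic isomorphisms
\[\one_Y\xrightarrow{\gamma}\E\xrightarrow{\gamma'}\omega_Y[-d],\]
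and their composite is $[Y]$. The image of $\gamma':\HH^{d-k}\E\to H_k^{\BM}(Y)$ is $f_*H_k^{\BM}(X)$. If $Y$ is $\F$-smooth, then $\gamma$ is an isomorphism.
\end{prop}

\begin{proof}
We follow \cite[\S3]{Hone}. We have $\hom(\one_Y,f_*\one_X)=H^0(X)$, and a locally constant function is determined on a dense set. This gives the first claim. It also shows that the unit $\one_Y\to f_*\one_X=\E\oplus Q$ has the form $(\gamma,0)$, with $\gamma$ unique.

Dually, the counit $f_*\omega_X[-d]\to\omega_Y[-d]$ has the form $(\gamma',0)$, with $\gamma'$ unique. This identifies the image of $\gamma'$, and gives $\gamma'\gamma=f_*[X]=[Y]$.

If $Y$ is $\F$-smooth, it has dimension $d$ at every point, so $[Y]$ is an isomorphism. Then $\gamma$ splits, and its thin complement vanishes.
\end{proof}

\subsection{The summand criterion}

\begin{proof}[Proof of Theorem \ref{Thm:summand}]
Choose a resolution $h:X'\to M$ by a Nash manifold, and put $G=gh$. Let $\eta:\one_Y\to G_*\one_{X'}$ be the unit, and let $e$ be a projector of $G_*\one_{X'}$ onto $g_*\E(M)$, pushed forward from $M$. By Proposition \ref{Prop:gamma} for $M$, we have $e\eta=\eta$, and the homological condition says that $[Y]\in G_*H_d^{\BM}(X')$.

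Assume this condition. By Lemma \ref{Lem:thom}, $[Y]=(Gw)_*[W]$ for a proper Nash map $w:W\to X'$ from a $d$-manifold. Using \eqref{Eq:trace}, form
\[\rho:G_*\one_{X'}\to(Gw)_*\one_W\xrightarrow{t_{Gw}[-d]}\E(Y).\]
Over $U$ the composite $\rho\eta$ is the class $(Gw)_*[W]|_U=[U]$, so it is the identity there. The Verdier dual of $t_G:G_*\one_{X'}[m]\to\E(Y)[d]$ gives a morphism $s:\E(Y)\to G_*\one_{X'}$ which agrees with $\eta$ over $U$. Thus $\rho es$ is the identity over $U$, and is invertible by Lemma \ref{Lem:fitting}. It factors through $g_*\E(M)$, as required.

Conversely, suppose that $\E(Y)$ is a summand of $g_*\E(M)$. There are then maps $s:\E(Y)\to G_*\one_{X'}$ and $\rho$ with $\rho s=1$. By adjunction, $s\gamma=G_*(\chi)\eta$ for some $\chi\in\End\one_{X'}$. Hence
\[[Y]=\gamma'\gamma=\bigl(\gamma'\rho\,G_*(\chi)\bigr)\circ\eta.\]
The bracketed morphism $G_*\one_{X'}\to\omega_Y[-d]$ is adjoint to a class $a\in H_d^{\BM}(X')$, and its composite with $\eta$ is $G_*a$. So $[Y]=G_*a$.

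The last assertion follows from Proposition \ref{Prop:gamma}, which gives $\E(M)=\one_M$.
\end{proof}

\begin{remark}
The map $g$ has to be arc-symmetric. Separating the two nappes of $x^2+y^2=z^2$ gives a finite semialgebraic map of degree one from a topological manifold. But $H^1(i_0^*\E)\neq0$ for this cone \cite[\S4]{Hone}.
\end{remark}

\subsection{Canonical groups and canonical duality}
Let $\E$ be any sheaf satisfying the conditions of Theorem \ref{Thm:sheaf}, and let $J\subset\End\E$ be the nilpotent ideal of generically zero endomorphisms. Every automorphism is the identity over $U$, so $\Aut\E=1+J$.

For a finite-dimensional $\End\E$-module $H$ and $a,b\geq0$, put
\[R_a=J^aH,\qquad S_b=\{x\in H:J^bx=0\},\]
with $R_0=H$ and $S_0=0$, and set
\[\gr^{a,b}H=\frac{R_a\cap S_{b+1}}{(R_{a+1}\cap S_{b+1})+(R_a\cap S_b)},\qquad\gr H=\bigoplus_{a,b}\gr^{a,b}H.\]

\begin{defi}
We define $\Eb^i(Y)=\gr\HH^i\E$ and $\Eb^i_c(Y)=\gr\HH^i_c\E$.
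\end{defi}

\begin{prop}\label{Prop:canonical}
These spaces are independent of $\E$ up to canonical isomorphism, and have the same dimensions as $\HH^i\E$ and $\HH_c^i\E$. All isomorphisms $\delta:\E\to\D\E[-d]$ induce one and the same perfect pairing
\[\Eb^i(Y)\times\Eb^{d-i}_c(Y)\to\F.\]
\end{prop}

\begin{proof}
The ideal $J$ maps $R_a\cap S_{b+1}$ into $R_{a+1}\cap S_b$. Hence $\Aut\E$ acts trivially on $\gr H$. An isomorphism between two choices of $\E$ matches the ideals $J$, so it induces an isomorphism on $\gr$, and any two induce the same one.

Two finite filtrations of a vector space can be split simultaneously. So we may write $H=\bigoplus H_{a,b}$ with
\[R_a=\bigoplus_{a'\geq a,\ b'}H_{a',b'},\qquad S_b=\bigoplus_{a',\ b'<b}H_{a',b'}.\]
Then $\gr^{a,b}H\cong H_{a,b}$, which gives the claim on dimensions.

Now let $H=\HH^i\E$ and $H'=\HH_c^{d-i}\E$, paired perfectly by $\delta$. The adjoint of $\phi\in\End\E$ is obtained by transporting $\D\phi$ along the duality. This is an anti-automorphism of $\End\E$ which preserves $J$. Therefore
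\[R_a(H)^\perp=S_a(H'),\qquad S_b(H)^\perp=R_b(H').\]
It follows that the pairing descends to $\gr^{a,b}H\times\gr^{b,a}H'$. The decomposition of $H'$ dual to $\bigoplus H_{a,b}$ splits both filtrations of $H'$, and identifies $\gr^{b,a}H'$ with $H_{a,b}^\vee$. So these pairings are perfect, and we take their direct sum. Another choice of $\delta$ differs by an element of $\Aut\E$, which acts trivially on $\gr H$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Thm:groups}]
The space $\HH^i\E$ is a summand of $H^i(X)$, which gives finiteness and vanishing. Endomorphisms of $\E$ commute with cup products, so $R_a$ and $S_b$ are $H^*(Y)$-submodules of $\HH^*\E$.

If $h:Y\to Y'$ is an arc-symmetric homeomorphism, then $h_*\E$ is a choice of $\E(Y')$. Proposition \ref{Prop:canonical} gives an isometry $\Eb^*(Y)\cong\Eb^*(Y')$ which involves no choices, and so respects composition. The transpose of a duality $\delta$ is again a duality. Both induce the same pairing on $\Eb^*(Y)$, which is therefore symmetric.

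By Proposition \ref{Prop:gamma} we have $J\gamma=0$. Hence $\gamma$ maps $H^*(Y)$ into $S_1$, and we let $\bar\gamma$ be its composite with the projection $S_1\to\gr^{0,0}$. This is natural because $\gamma$ is unique. By uniqueness of $\gamma'$, any duality identifies the dual of $\gamma$ with $\gamma'$. The equality $\gamma'\gamma=[Y]$ then gives $\langle\bar\gamma x,\bar\gamma y\rangle=(x\cup y)[Y]$. If $Y$ is $\F$-smooth, then $\gamma$ is invertible, so $J=0$ and $\bar\gamma$ is an isomorphism.

Finally, let $f:X\to Y$ be the map on real points of a small resolution. As in \cite[\S4]{Hone}, the part of $X\times_YX$ over the complement of a generic open set has dimension less than $d$. By \eqref{Eq:conv}, a generically zero endomorphism of $f_*\one_X$ is zero. We may thus take $\E=f_*\one_X$, with $J=0$ and with $\delta$ the Poincar\'e duality of $X$.
\end{proof}

\section{Examples and applications}\label{Sec:examples}

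\subsection{The information in the extension}
The sheaf $\E(Y)$ is not a topological invariant \cite[\S4]{Hone}. It remembers precisely a resolution up to common covers of odd degree, in the following sense.

\begin{prop}
Let $f:X\to Y$ and $f':X'\to Y'$ be resolutions of compact semialgebraic arc-symmetric sets, and let $h:Y\to Y'$ be any definable homeomorphism. Then $h_*\E(Y)\cong\E(Y')$ if and only if there are a closed $d$-manifold $W$ and continuous maps $a:W\to X$, $a':W\to X'$ with $hfa=f'a'$ and $a_*[W]=[X]$.
\end{prop}

\begin{proof}
Both $(hf)_*\one_X$ and $f'_*\one_{X'}$ are self-dual. By Lemma \ref{Lem:fitting}, their reduced parts are isomorphic if and only if there is a generic isomorphism from the first to the second. By \eqref{Eq:conv}, a morphism between them is a class in $H_d(X\times_{Y'}X')$. The projection to $X$ is a homeomorphism over a generic open set. So the morphism is a generic isomorphism exactly when its class maps to $[X]$. By Thom's theorem, every class is represented by a closed manifold.
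\end{proof}

At an isolated singularity, the stalk consists of the links of arc-symmetric cycles.

\begin{prop}
Let $Y$ be the set of real points of a variety with a smooth real point, and let $y\in Y$ be an isolated singular point. Let $V$ be a small conical semialgebraic neighbourhood of $y$, with link $L$. The map
\[H^c(i_y^*\E(Y))\to H^c(L)=H_{d-c}^{\BM}(V\setminus\{y\})\]
is injective. Its image is the set of classes $p_*[Z\setminus p^{-1}(y)]$, for $p:Z\to V$ proper and arc-symmetric with $\dim Z\leq d-c$.
\end{prop}

\begin{proof}
The kernel is the image of $H^c(i_y^!\E(Y))$, which is zero by Lemma \ref{Lem:fitting}. Choose a resolution $f$ which is an isomorphism over $V\setminus\{y\}$. The image is then that of $H^c(f^{-1}V)=H_{d-c}^{\BM}(f^{-1}V)$. It contains the stated classes by Lemma \ref{Lem:cycle}, applied to $P=Z\times_Vf^{-1}V$ and its fibre $B$ over $y$. It contains no others by Lemma \ref{Lem:thom}.
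\end{proof}

\subsection{Surfaces}

\begin{prop}\label{Prop:surfaces}
Let $d\leq2$. Let $\pi:V\to Y$ be the inclusion of a $d$-dimensional open semialgebraic subset, or the map on real points of an \'etale morphism of varieties with smooth real points. Then $\pi^*\E(Y)\cong\E(V)$.
\end{prop}

\begin{proof}
The case $d=0$ is trivial. A resolution of $Y$ pulls back to a resolution $f:X\to V$, and $\pi^*\E(Y)$ is a summand of $f_*\one_X$ with thin complement. We must show that any thin summand $Q$ of $\pi^*\E(Y)$ vanishes.

The exceptional set of $f$ has dimension at most one, so $f$ has finite fibres outside a finite subset of $V$. Outside this subset, $f_*\one_X$ lies in degree zero and its nonzero local sections have $d$-dimensional support. So $Q$ has finite support. At a point of this support, the map from costalk to stalk of $\pi^*\E(Y)$ would be nonzero. As $\pi$ is a local homeomorphism, this contradicts Lemma \ref{Lem:fitting} for $\E(Y)$.
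\end{proof}

From now on we distinguish varieties from their real points. Let $f:X\to S$ be a resolution of a surface which is an isomorphism away from a single real point $y$. Let $F$ be the real fibre over $y$, and put $K=f_*\one_{X(\R)}$. Then
\[H^k(i_y^!K)=H_{2-k}(F),\qquad H^k(i_y^*K)=H^k(F).\]
Both can be nonzero only for $k=1$, where the map between them is the intersection form on $H_1(F)$.

Let $j$ be the inclusion of the complement of $y$, and apply $\hom(K,-)$ to the triangle $i_{y*}i_y^!K\to K\to j_*\one\to$. Since $\hom(\one,\one[-1])=0$, the ideal $N$ of generically zero endomorphisms of $K$ is $\hom(i_y^*K,i_y^!K)$. Thus
\begin{equation}\label{Eq:surface}
N=H_1(F)\otimes H_1(F),\qquad(a\otimes b)(a'\otimes b')=(b\cdot a')\,a\otimes b'.
\end{equation}
The element $a\otimes b$ sends $x\in H^1(X(\R))$ to $x(b)$ times the Poincar\'e dual of $a$. Under \eqref{Eq:conv} it is the product cycle in $F\times F$.

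\begin{ex}[The motivic variant]\label{Ex:num}
Let $C$ be a curve of genus one with two real components, and choose real points $p,q$ on different components. Let $S\subset\mathbb{A}^4$ be the cone over $C$, embedded by $\mathcal{O}(3p+q)$, and let $X$ be the blowup of the vertex. Both components of $F=C(\R)$ have nontrivial normal bundle, so the intersection form on $H_1(F)$ is nondegenerate. Lemma \ref{Lem:fitting} gives $H^1(i_y^*\E(S_\R))=0$.

Recall that $\E_{num}(S_\R)$ is a minimal generically constant summand of $K$ cut out by an idempotent in the image of $\mathrm{CH}_2(X\times_SX)$. The two components of $X\times_SX$ are the diagonal and $C\times C$. So this image is spanned by $1$ and $c\otimes c$, where $c=[C(\R)]$. As $c\cdot c=0$, we have $(c\otimes c)^2=0$, and the only nonzero idempotent is $1$. Hence $\E_{num}(S_\R)=K$, whose stalk at $y$ has two-dimensional $H^1$.
\end{ex}

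\begin{ex}[An involution which does not lift]\label{Ex:toric}
Let $S$ be the complete split toric surface with rays
\[(3,-1),\ (-1,3),\ (-1,2),\ (-1,1),\ (-1,0),\ (0,-1),\ (1,-1),\ (2,-1).\]
Its only singular cone is spanned by the first two rays. Adding $(1,0)$ and $(0,1)$ gives a resolution $X$, whose exceptional fibre consists of two rational $(-3)$-curves meeting once. Their real points form a basis $c_1,c_2$ of $H_1(F)$, and $c_i\cdot c_j=1$ for all $i,j$. The radical of the form is spanned by $r=c_1+c_2$. Swapping the lattice coordinates defines an involution $\sigma$ of $S$ and $X$, which exchanges $c_1$ and $c_2$.

By \eqref{Eq:surface}, $e=1+c_1\otimes c_1$ is idempotent, and
\[e(a\otimes b)e=\bar a\otimes\bar b,\qquad\text{where }\bar a=a+(a\cdot c_1)c_1.\]
Here $\bar c_1=0$ and $\bar c_2=r$. So $eNe$ is spanned by $n=r\otimes r$, and $n^2=0$. Thus $eK$ is reduced with thin complement, which gives $\E(S_\R)=eK$ and $\Aut\E(S_\R)=\{e,e+n\}$.

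Let $s:\sigma^*K\to K$ be the natural lift of $\sigma$. In the crossed product algebra $\End K\oplus\hom(\sigma^*K,K)$ we have $s^2=1$ and $ses=1+c_2\otimes c_2$. Therefore
\[(ese)^2=e(1+c_2\otimes c_2)e=e+n.\]
So $ese$ is a lift of $\sigma$ to $\E(S_\R)$ of order four. There are just two lifts, and the other is its inverse.

The real toric curve of the ray $(3,-1)$ has intersection number one with $r$. Hence $r\neq0$ in $H_1(X(\R))$, and $n=ene$ acts nontrivially on $\HH^1\E(S_\R)=eH^1(X(\R))$. Both lifts therefore have order four on this group.
\end{ex}

\subsection{Families over a circle}
Let $S$ be a quasi-projective variety of dimension $m$ with a single singular point, which is real. Let $X\to S$ be a projective resolution which is an isomorphism elsewhere, with real exceptional fibre $F$. Let $\sigma$ be an involution of $S$ lifting to $X$. Let $\sigma$ act on $T=V(u^2+v^2-1)\subset\mathbb{A}^2$ by $-1$. This action is free, so
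\[f:(X\times T)/\sigma\to S_\sigma:=(S\times T)/\sigma\]
is a resolution, and $S\times T\to S_\sigma$ is \'etale. No point of $T$ has both coordinates purely imaginary. Hence $S_\sigma(\R)$ is the mapping torus of $\sigma$ on $S(\R)$, and similarly for $X$.

\begin{lem}\label{Lem:torus}
Suppose that, for every $k$, the intersection map $H_{m-k}(F)\to H^k(F)$ takes no nonzero $\F[\sigma]$-summand isomorphically onto an $\F[\sigma]$-summand. Then $f_*\one$ is reduced, and so is the real geometric extension of $S_\sigma$.
\end{lem}

\begin{proof}
A thin summand $Q$ is supported on the singular circle. If $i$ is the inclusion of this circle, then $i^!Q\to i^*Q$ is an isomorphism. The $k$th cohomology sheaves of $i^!f_*\one$ and $i^*f_*\one$ are local systems with fibres $H_{m-k}(F)$ and $H^k(F)$, with monodromy $\sigma$. The hypothesis forces every cohomology sheaf of $Q$ to vanish.
\end{proof}

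\begin{ex}[Failure of Zariski-locality]\label{Ex:zariski}
Take the toric surface of Example \ref{Ex:toric}. Only $k=1$ matters. Both modules are then the regular representation $\F[\sigma]$, which is indecomposable, and the intersection form is degenerate. So $f_*\one$ is the real geometric extension of the threefold $S_\sigma$.

Let $V\subset S_\sigma$ be the complement of the fibre over a real point of $T/\sigma$. Then $V(\R)$ is the product of $S(\R)$ with an interval, and $f_*\one$ restricts to $K\boxtimes\one$. This has a nonzero thin summand, cut out by $c_1\otimes c_1$. It is therefore not isomorphic to $\E(V_\R)$.
\end{ex}

\begin{ex}[No \'etale-local summand]\label{Ex:etale}
Let $S=V(xy-zw)\subset\mathbb{A}^4$, let $X$ be the blowup of the origin, and let $\sigma$ swap $z$ and $w$. Then $F=\mathbb{P}^1(\R)\times\mathbb{P}^1(\R)$, and $\sigma$ swaps the factors. For $k=1,2$, one of $H_{3-k}(F)$ and $H^k(F)$ is the trivial representation and the other is the regular one. For other $k$, one of them is zero. So Lemma \ref{Lem:torus} applies.

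The only generically constant summand of $f_*\one$ on the fourfold $S_\sigma$ is thus $f_*\one$ itself. Its pullback to $S\times T$ has stalks with $H^2\neq0$. But $S\times T$ has a small resolution over $\R$, whose real fibres are points and circles. The pullback is not a summand of the pushforward along that resolution.
\end{ex}

\begin{proof}[Proof of Theorem \ref{Thm:limits}]
Part (1) is Proposition \ref{Prop:surfaces} and Example \ref{Ex:zariski}. Parts (2), (3) and (4) are Examples \ref{Ex:etale}, \ref{Ex:toric} and \ref{Ex:num}. For higher dimensions, multiply the examples by an affine space. This replaces $\E$ by $\E\boxtimes\one$, by Theorem \ref{Thm:sheaf}. It changes neither the endomorphism algebra nor the top Chow group used in Example \ref{Ex:num}.
\end{proof}

\section{Further questions}\label{Sec:questions}

The axioms of Theorem \ref{Thm:sheaf} make sense without semialgebraicity, but our existence proof needs a resolution.

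\begin{question}
Does every compact subanalytic arc-symmetric set carry a sheaf satisfying these axioms?
\end{question}

By Theorem \ref{Thm:sheaf}, the graded spaces $\Eb^*(Y\times Y')$ and $\Eb^*(Y)\otimes\Eb^*(Y')$ have the same dimensions. Our filtrations need not respect products, however.

\begin{question}
Is there a version of Theorem \ref{Thm:groups} with a natural K\"unneth isomorphism?
\end{question}

Finally, parts (1) and (2) of Theorem \ref{Thm:limits} leave one dimension open.

\begin{question}
Do real threefolds admit a generically constant sheaf which occurs in every resolution and is compatible with \'etale pullback?
\end{question}

\end{document}
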